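\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ass}[2]{\vskip0.3cm\noindent{\bf #1}. {\sl #2}\vskip0.3cm\noindent}
\newcommand{\eg}{\epsilon_{geom,\nu}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\K}{\mathcal K}
\newcommand{\Aub}{\mathrm{Aub}}
\newcommand{\wh}{\mathrm{wh}}

\begin{document}
\title{The integral formula for an $\epsilon$-factor beyond tempered representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $F$ be a non-archimedean local field of characteristic zero, $\psi$ a non-trivial character of $F$, and $\nu\in F^\times$. Fix integers $m,r\ge0$ and put $d=m+2r+1$, $G=GL_d$, $H=GL_m$. On $GL_n$ we have the involution $\theta(g)=J\,{}^tg^{-1}J^{-1}$, where $J$ is antidiagonal and $J_{i,n+1-i}=(-1)^i$. An irreducible self-dual representation $\pi$ of $G(F)$ has two extensions to $G(F)\rtimes\{1,\theta\}$. We take the one inherited from the standard module, on which $\theta$ is required to fix the Whittaker functional. Its restriction to $\tilde G(F)=G(F)\theta$ is denoted $\tilde\pi$. Let $\rho$ and $\tilde\rho$ be similar objects for $H$, and put
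$$\epsilon_\nu(\pi,\rho)=\omega_\pi((-1)^{[m/2]}2\nu)\,\omega_\rho((-1)^{1+[d/2]}2\nu)\,\epsilon(1/2,\pi\times\rho,\psi).$$
In [Wa1], Waldspurger embeds $\tilde H$ in $\tilde G$ by means of a quadratic form depending on $\nu$, and introduces the expression
$$\eg(\tilde\pi,\tilde\rho)=\sum_{\tilde T\in\mathcal T}|W(H,\tilde T)|^{-1}\int_{\tilde T(F)_{/\theta}}c_{\tilde\pi}(\tilde t)c_{\tilde\rho}(\tilde t)D^{\tilde H}(\tilde t)\Delta_r(\tilde t)\,d\tilde t .$$
Here $c_{\tilde\pi}$ and $c_{\tilde\rho}$ are coefficients of regular nilpotent orbits in the local expansions of the twisted characters; see [Wa1] 3.2 and 7.1. His main theorem is that $\eg(\tilde\pi,\tilde\rho)=\epsilon_\nu(\pi,\rho)$ when $\pi$ and $\rho$ are tempered. Beuzart-Plessis [BP] proved the analogue for tempered conjugate-self-dual representations.

The integral converges for all representations of finite length, and is bilinear in their characters. Our purpose is to evaluate it without the temperedness hypothesis. The first result says what it computes in general, and exactly when Waldspurger's identity holds.

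\ass{Theorem 1}{(i) Suppose $r=0$. Let $\tilde\pi$, $\tilde\rho$ be twisted representations of finite length, and let $\tilde y\in\tilde H(F)$. Then
$$\eg(\tilde\pi,\tilde\rho)=\sum_{i\ge0}(-1)^i\,\mathrm{trace}\big(\tilde y\mid H_i(H(F),\pi\otimes\rho)\big).$$
For any $r$, the same formula holds if on the right $H$ is replaced by $GL_{d-1}$ and $\tilde\rho$ by the twisted representation induced from $1^{\otimes r}\otimes\tilde\rho\otimes1^{\otimes r}$.

(ii) Let $\pi$, $\rho$ be irreducible and self-dual. Then $\eg(\tilde\pi,\tilde\rho)/\epsilon_\nu(\pi,\rho)$ is an integer. It equals $1$ if $\pi$ and $\rho$ are both generic, and it is even otherwise.}

Our main result is a closed formula, sign included, for all self-dual unitary representations. For $\sigma$ unitary cuspidal, let $\delta(\sigma,a)$ be the discrete series representation of length $a$, and let $u(\sigma;a,b)$ be the Speh representation built from $b$ twists of it. By Tadi\'c's classification [T1], an irreducible unitary self-dual representation can be written
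$$\pi=\tau\times S_1\times\dots\times S_l\times\tau^\vee,\qquad S_i=u(\sigma_i;a_i,b_i),$$
where the $\sigma_i$ are self-dual and $\tau$ is a product of twisted Speh representations, none of them self-dual. We attach three objects to $\pi$.

\begin{itemize}
\item The irreducible generic representation $\pi^g$ with the same cuspidal support as $\pi$.
\item The multiset $D(\pi)$ of the pairs $(\sigma_i,c)$, for $1\le i\le l$ and
$$c=|a_i-b_i+1|+1,\ \ |a_i-b_i+1|+3,\ \dots,\ \ a_i+b_i-2 .$$
A factor with $b_i=1$ contributes nothing.
\item The sign $\kappa(\pi)=\prod_i\kappa(a_i,b_i)\prod_{i<j}(-1)^{k(S_i,S_j)}$. Here $k(S_i,S_j)$ is the order of the pole of $L(s,S_i\times S_j)$ at $s=1$, and
$$\kappa(a,b)=(-1)^{[b^2/4]-[\max(b-a,0)^2/4]}.$$
\end{itemize}
We call $\pi$ {\it separated} if $\tau$ is generic and $D(\pi)$ has no repetition.

Suppose $\pi$ and $\rho$ separated. Form a graph on the disjoint union $D(\pi)\sqcup D(\rho)$ by joining $(\sigma,c)\in D(\pi)$ to $(\sigma,c')\in D(\rho)$ when $|c-c'|=1$. Give a vertex $(\sigma,c)\in D(\pi)$ the label $0\in\mathbb Z/2$ if $\delta(\sigma,c)$ occurs an odd number of times as a factor of $\rho^g$, and the label $1$ otherwise. Label the vertices of $D(\rho)$ in the same way, using $\pi^g$. Each connected component $C$ is a path. Let $t_1,\dots,t_k$ be its labels, in order of increasing $c$. Put $g(C)=0$ if $k$ is odd and $t_1+t_3+\dots+t_k\ne0$. In all other cases put
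$$g(C)=(-1)^{\sum t_it_j}\,2^{[(k+1)/2]},$$
the sum being over $i<j$ with $i$ odd and $j$ even.

\ass{Theorem 2}{Let $\pi$ and $\rho$ be irreducible, unitary and self-dual. If one of them is not separated, then $\eg(\tilde\pi,\tilde\rho)=0$. Otherwise
$$\eg(\tilde\pi,\tilde\rho)=\kappa(\pi)\kappa(\rho)\,\epsilon_\nu(\pi^g,\rho^g)\prod_Cg(C).$$}

For tempered representations the graph is empty, and we recover the theorem of [Wa1]. If $\rho$ is tempered and $\pi$ is separated, the integral equals $\kappa(\pi)2^{|D(\pi)|}\epsilon_\nu(\pi^g,\rho)$ when all labels are $0$, and it vanishes otherwise. For the trivial representations of $GL_{m+1}(F)$ and $GL_m(F)$, with $m\ge1$, it equals $2$. We do not obtain a closed formula for non-unitary representations. We show in 6.2 that such a formula would have to compute twisted coefficients of Kazhdan--Lusztig type.

Theorem 1(i) is the twisted counterpart of Prasad's Euler--Poincar\'e formula for classical groups [P1], which was proved by R.~Chen [C]. Its proof follows Prasad's reduction to standard modules [P2] and rests on Chan's vanishing theorem [Ch]. For non-tempered unitary representations, existing work on branching concerns the space of invariant forms ([GGP], [CCW]) or the non-vanishing of Ext groups ([Q], [CQ]). To our knowledge, the integral had not been evaluated for these representations.

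The proof of Theorem 2 runs as follows. The integral factors through a map $\Phi$ from twisted characters to the group ring of an elementary abelian $2$-group. This map intertwines certain differences of Jacquet functors with explicit operators. We compute $\Phi$ on a product when one Speh factor lies far from the others, and then bring that factor back with Jacquet functors. Moving Speh factors in this way is an idea of M{\oe}glin and Waldspurger [MW]. The signs come from orders of poles of intertwining operators. Proposition 4.3 is a variant of the twisted local intertwining relation of [AGIKMS], and it uses their realization of the Langlands quotient map by intertwining operators. Lemma 3.2 is a twisted form of Tadi\'c's determinantal formula [T2]. Formulas of this kind appear in [MW] and, for real groups, in [AMR]; we include a proof in our normalization.

Section 1 fixes notation. Section 2 proves Theorem 1 and introduces $\Phi$, whose first properties occupy Section 3. Section 4 deals with products and signs. Section 5 computes $\Phi$ on unitary representations, and Theorem 2 is deduced in Section 6.

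\section{Notation, twisted representations}

\subsection{General notation}

Representations of $G_n=GL_n(F)$ are smooth and of finite length. We write $X(s)=X\otimes|\det|^s$, $\theta X=X\circ\theta$, and $\times$ for normalized induction. Let $\mathcal R$ be the sum of the Grothendieck groups of the $G_n$. The dimension of the space of Whittaker functionals is a ring homomorphism $\wh:\mathcal R\to\mathbb Z$.

A segment is identified with the essentially square-integrable representation it defines. A multisegment $\m$ has a standard module $M(\m)$, with Langlands quotient $L(\m)$. The other constituents of $M(\m)$ are of the form $L(\m')$, where $\m'$ is obtained from $\m$ by repeatedly replacing two linked segments by their union and intersection [Z].

A cuspidal $\mu$ is a {\it left exponent} of $X$ if some Jacquet module of $X$ has a constituent $\mu\otimes X'$. Right exponents are defined similarly. A left exponent of a product is a left exponent of one of the factors.

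A {\it line} is a set of cuspidal representations $\sigma(x)$, where $\sigma$ is self-dual and $x$ runs through $\mathbb Z$ or through $\frac12+\mathbb Z$. On a fixed line we write $x$ for $\sigma(x)$, and $[x,y]$ for the segment $\{x,x+1,\dots,y\}$. We call $y$ its {\it end}; it is the only left exponent of the segment. Let $n_x(X)$ be the multiplicity of $x$ in the cuspidal support of $X$, and put $e_x(X)=n_x(X)-n_{x+1}(X)$.

For $S=u(a,b)=u(\sigma;a,b)$, put
$$B=\frac{a-b}2,\qquad A=\frac{a+b}2-1,\qquad z=z(S)=\Big|B+\frac12\Big|+\frac12 .$$
Thus $B=z-1$ if $B\ge0$, and $B=-z$ if $B<0$. The multisegment of $S$ is $\sum_{y=B}^A[y-a+1,y]$, and that of $S^g$ is $\sum_{y=|B|}^A[-y,y]$. Putting $y=c/2$, we identify $D(S)$ with $[z,A]$.

Suppose that the sequences $x_i$ and $y_i$ are strictly increasing. By [KL], the Jacquet modules of $L(\sum[x_i,y_i])$ along maximal parabolic subgroups are the direct sums of the representations
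$$L\big(\textstyle\sum[c_i+1,y_i]\big)\otimes L\big(\sum[x_i,c_i]\big),$$
where $c_i$ is strictly increasing and $x_i-1\le c_i\le y_i$. In particular $B$ is the only left exponent of $S$. We use this description in two situations:

(a) $S^+=u(a+2,b)$, \ $w=(B+1,B+2,\dots,A+1)$, \ $\tau=L([B+1]+\dots+[A+1])$;

(b) $S^+=u(a,b+2)$, \ $w=(B-1,B-2,\dots,-A-1)$, \ $\tau=[-A-1,B-1]$.

\noindent In both, the minimal Jacquet module of $\tau$ is the single word $w$. Moreover, the part of the three-block Jacquet module of $S^+$ whose outer supports are those of $\tau$ and $\theta\tau$ is $\tau\otimes S\otimes\theta\tau$.

\subsection{Twisted representations}

A twisted representation $\tilde X$ is a representation $X$ together with an involution $\theta_X$ such that $\theta_XX(g)=X(\theta g)\theta_X$. Let $\K$ be the group generated by their twisted characters, for all $n$. We often identify $\tilde X$ with its character. Changing the sign of $\theta_X$ changes the sign of the character. A representation $X\oplus\theta X$ whose summands are exchanged has character $0$.

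If $\m$ is self-dual, the $\theta$-semilinear endomorphisms of $M(\m)$ form a line. Exactly one of them fixes the Whittaker functional. It defines $\tilde M(\m)$ and its quotient $\tilde L(\m)$. Both families are bases of $\K$, and the change of basis is unitriangular.

The automorphism $\theta$ preserves the standard pinning, and hence the Tits representatives of the Weyl group. So $f\mapsto f\circ\theta$ identifies $\theta(X_1\times X_2)$ with $\theta X_2\times\theta X_1$, compatibly with Jacquet integrals. In particular $\tau\times X\times\theta\tau$ carries a twisted structure, which we denote $\tau\rtimes\tilde X$. Its character depends only on the class of $\tau$ in $\mathcal R$ and on the character of $\tilde X$. It is unchanged when $\tau$ is replaced by $\theta\tau$, since an induced character does not depend on the parabolic subgroup. For every segment $\Delta$ we therefore have, in $\K$,
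$$\Delta\rtimes\tilde M(\m)=\tilde M(\m+\Delta+\Delta^\vee).\leqno(1)$$

\subsection{Jacquet modules}

The Jacquet module of $\tilde X$ of type $(k,n-2k,k)$ is a twisted representation of the Levi subgroup. Its character is a sum of terms $\tau\otimes\tilde X'\otimes\theta\tau$. This defines a coassociative map $\mu^*:\K\to\mathcal R\otimes\K$. Fix a line, and let $J_x\tilde X\in\K$ be the coefficient of the cuspidal representation $x$ in $\mu^*\tilde X$. For a word $w=(x_1,\dots,x_l)$, put $J_w=J_{x_l}\cdots J_{x_1}$.

Let $\m$ be a self-dual multisegment on the line. Write $\m=\m_0+\sum(\Delta_i+\Delta_i^\vee)$, where $\m_0$ is a sum of distinct self-dual segments.

\ass{Lemma}{$J_x\tilde M(\m)$ is a sum of terms $\tilde M(\m')$, one for each way of performing one of the following operations:

(i) choose one of the $\Delta_i$, $\Delta_i^\vee$ with end $x$, delete $x$ from it, and delete $-x$ from its partner;

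(ii) if $x>0$ and $[-x,x]$ belongs to $\m_0$, replace it by $[-x+1,x-1]$.}

Proof. Apply the geometric lemma to $\Delta\times X\times\Delta^\vee$. Only the double cosets fixed by $\theta$ contribute to the twisted character, and they have representatives fixed by $\theta$. They correspond to taking $(x,-x)$ from $X$, from the two outer ends of $(\Delta,\Delta^\vee)$, or from the two inner ends. By 1.2(1), this reduces us to the case $\m=\m_0$.

Then $T=M(\m)$ is tempered. The part $x\otimes\cdot\otimes(-x)$ of its Jacquet module vanishes except in case (ii). In that case it is $x\otimes T'\otimes(-x)$, with $T'=M(\m')$ irreducible and tempered. Frobenius reciprocity gives an embedding $\tilde T\to x\rtimes J_x\tilde T$ of twisted representations. Since $T$ is generic, the Whittaker functional of the target is non-zero on $T$. Hence $J_x\tilde T=+\tilde T'$. $\square$

\section{The integral as a Lefschetz number}

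\subsection{Standard modules}

As in [Wa1], we put $\eg(X,Y)=\epsilon_{geom,-\nu}(Y,X)$ when $X$ lives on the smaller group. The formula defining $\epsilon_\nu$ has the same symmetry. The sizes of the two groups are always of opposite parity.

Besides its Theorem 7.1, we use the following result of [Wa1]. Let $\tau$ be a product of segments, and let $Y$ be a twisted character of $G_m$. If $\tau\rtimes X$ lives on a group larger than $G_m$, then
$$\eg(\tau\rtimes X,Y)=\omega_\tau(-1)^m\,\eg(X,Y).\leqno(1)$$
This is Lemma 7.2 of [Wa1], which is stated for arbitrary quasi-characters. It is combined, as in [Wa1] 7.3, with the character formula of Lemma 2.3 there, whose proof does not use temperedness. One also uses Rodier's theorem [R] that the regular coefficient of a generic representation is $1$.

The condition on the size is superfluous. Indeed, let $\chi=1\times\dots\times1$ have many factors. Apply (1) to $\chi\rtimes(\tau\rtimes X)=(\chi\times\tau)\rtimes X$ in both ways, and compare.

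\ass{Lemma}{For self-dual $\m$ and $\n$, we have $\eg(\tilde M(\m),\tilde M(\n))=\epsilon_\nu(L(\m),L(\n))$.}

Proof. The right side also satisfies (1), because
$$\epsilon(1/2,\Delta\times\rho,\psi)\,\epsilon(1/2,\Delta^\vee\times\rho,\psi)=\omega_\Delta(-1)^m\omega_\rho(-1)^{\deg\Delta}$$
for $\rho$ self-dual. By 1.2(1) we are reduced to tempered representations, for which this is the theorem of [Wa1]. $\square$

\subsection{Proof of Theorem 1(i)}

By 2.1(1) we may assume $r=0$. The space $H_i(H(F),\pi\otimes\rho)$ is dual to $\mathrm{Ext}^i_{H(F)}(\pi,\rho^\vee)$. These spaces are finite-dimensional and vanish for large $i$ [P1]. The alternating trace is additive in exact sequences, and it changes sign with $\theta_\pi$ and with $\theta_\rho$. It therefore depends only on the twisted characters. So we may take for $\tilde\pi$ and $\tilde\rho$ normalized standard modules $\tilde M$ and $\tilde N$.

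Chan's theorem ([Ch] Theorem 1.1) states that $\mathrm{Hom}_{H(F)}(M,N^\vee)$ is one-dimensional and that the higher Ext groups vanish. By [JPSS], 2.7 and 9.4, a non-zero invariant form on $M\otimes N$ is given by the value at $s=1/2$ of
$$L(s,M\times N)^{-1}\int W_e(h)W'_{e'}(h)|\det h|^{s-1/2}\,dh .$$
Here the Whittaker functions are relative to $\psi$ and $\psi^{-1}$, and the local factors are those of the Langlands quotients.

Let $\tilde y$ be the base point of $\tilde H(F)$, and replace $(e,e')$ by its image under $\tilde y$. The changes of variables in the proof of [Wa1] Proposition 5.5 are valid in the domain of convergence. They turn the integral into the dual Rankin--Selberg integral of $(e,e')$, multiplied by a power of $|2\nu|^{s-1/2}$ and by
$$\omega_M((-1)^{[m/2]}2\nu)\,\omega_N((-1)^{[d/2]}2\nu)\,\omega_N(-1)^{m-1}.$$
The last factor accounts for the passage from $\psi$ to $\psi^{-1}$; see [Wa1] 2.2(1). The functional equation, with each side divided by its $L$-factor, contributes $\omega_N(-1)^{d-1}\epsilon(1/2,M\times N,\psi)$. The product of these terms is $\epsilon_\nu$. We conclude by Lemma 2.1. $\square$

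\subsection{The map $\Phi$ and proof of Theorem 1(ii)}

Let $\mathfrak A$ be the commutative ring generated by symbols $\xi_{\sigma,a}$, for $\sigma$ self-dual cuspidal and $a\ge1$, with relations $\xi_{\sigma,a}^2=1$. Put $\xi_{\sigma,0}=1$. Define a linear map $\Phi:\K\to\mathfrak A$ by sending $\tilde M(\m)$ to the product of the $\xi_{\sigma,a}$ over the self-dual segments $\delta(\sigma,a)$ of $\m$, counted with multiplicity. By 1.2(1),
$$\Phi(\tau\rtimes X)=\wh(\tau)\Phi(X).\leqno(1)$$
Let $\langle\cdot,\cdot\rangle$ be the bilinear form on $\mathfrak A$ which is bimultiplicative on monomials and satisfies
$$\langle\xi_{\sigma,a},\xi_{\sigma',a'}\rangle=\begin{cases}(-1)^{\min(a,a')}&\text{if $\sigma=\sigma'$ and $a+a'$ is odd,}\\1&\text{otherwise.}\end{cases}$$

\ass{Proposition}{For $\pi$ and $\rho$ irreducible and self-dual,
$$\eg(\tilde\pi,\tilde\rho)=\epsilon_\nu(\pi^g,\rho^g)\,\langle\Phi(\tilde\pi^g),\Phi(\tilde\rho^g)\rangle\,\langle\Phi(\tilde\pi),\Phi(\tilde\rho)\rangle .$$}

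Proof. An irreducible generic representation is a standard module. By Lemma 2.1 and bilinearity, it suffices to show that
$$\epsilon_\nu(L(\m),L(\n))\,\langle\Phi\tilde M(\m),\Phi\tilde M(\n)\rangle\leqno(2)$$
depends only on the cuspidal supports of the self-dual multisegments $\m$ and $\n$.

Let $\varphi$ be the tensor product of their Langlands parameters. As $\varphi$ is self-dual, we have $\epsilon(1/2,\varphi,\psi)=(-1)^p\gamma(1/2,\varphi,\psi)$, where $p$ is the order of the pole of $L(s,\varphi)$ at $1/2$. The $\gamma$-factor depends only on the supports.

Consider the indecomposable summands of $\varphi$ which are segments of powers of the norm character. Then $p$ is the number of those with end $-1/2$. Let $q(\varphi)$ be the number of those containing both $-1/2$ and $1/2$. The sum $p+q(\varphi)$ is the multiplicity of $-1/2$, which depends only on the supports. The function $q$ is additive and invariant under duality. So, modulo $2$, only pairs of self-dual segments of $\m$ and $\n$ contribute to $q(\varphi)$. By the Clebsch--Gordan rule, the pair $\delta(\sigma,a)$, $\delta(\sigma',a')$ contributes $\min(a,a')$ if $\sigma=\sigma'$ and $a+a'$ is odd, and $0$ otherwise. Thus $(-1)^{q(\varphi)}$ is the second factor of (2). $\square$

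In particular $\epsilon_\nu(\pi,\rho)=\pm\epsilon_\nu(\pi^g,\rho^g)$, and the quotient in Theorem 1(ii) is the integer $\pm\langle\Phi(\tilde\pi),\Phi(\tilde\rho)\rangle$. The trace of $\theta$ on Whittaker coinvariants is $1$ for every $\tilde M(\m)$. Hence the sum of the coefficients of $\Phi(\tilde\pi)$ is $\wh(\pi)$. Our integer is therefore congruent to $\wh(\pi)\wh(\rho)$ modulo $2$. If $\pi$ and $\rho$ are generic, it equals $1$ by Lemma 2.1. This proves Theorem 1(ii).

\section{The map $\Phi$ on a line}

\subsection{Relation with Jacquet modules}

Throughout this section a line is fixed. Put $\xi_y=\xi_{\sigma,2y+1}$, so that $\xi_{-1/2}=1$. Put $v_y=\xi_y\xi_{y-1}$ for $y>0$, and $v_0=0$. For $y\ge0$, let $C_y$ be the projection of $\mathfrak A$ onto the span of the monomials involving $\xi_y$, and set
$$P_y=(1-v_y)C_y .$$
This operator is idempotent. It commutes with multiplication by any element which does not involve $\xi_y$. For $f\in\mathfrak A$:

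(1) $P_yf=0$ if and only if $f$ does not involve $\xi_y$;

(2) for $y>0$, $P_yf=f$ if and only if $v_yf=-f$.

\ass{Lemma}{Let $X\in\K$ have a fixed cuspidal support on the line. For $y\ge0$,
$$\Phi(J_yX)-\Phi(J_{-y-1}X)=(e_y(X)-P_y)\,\Phi(X).$$}

Proof. Take $X=\tilde M(\m)$ and apply Lemma 1.3. Let $t_x$ be the number of segments of $\m$ with end $x$. Let $c\in\{0,1\}$ be the parity of the multiplicity of $[-y,y]$. An operation (i) creates or destroys self-dual segments only in pairs, so it preserves the monomial $\Phi(X)$. Therefore
$$\Phi(J_yX)=(t_y-c+cv_y)\Phi(X),\qquad\Phi(J_{-y-1}X)=t_{-y-1}\Phi(X).$$
By self-duality, $t_{-y-1}$ is the number of segments beginning at $y+1$. Hence $t_y-t_{-y-1}=e_y(X)$. Finally $c\,\Phi(X)=C_y\Phi(X)$. $\square$

\subsection{The character of a Speh representation}

Let $S=u(a,b)$. For an involution $\iota$ of the set $[B,A]$, put $\m(\iota)=\sum_y[-\iota(y),y]$ and $\tilde M(\iota)=\tilde M(\m(\iota))$. A segment with $y+\iota(y)=-1$ is empty and is omitted. We set $\tilde M(\iota)=0$ if $y+\iota(y)\le-2$ for some $y$. The non-zero $\tilde M(\iota)$ are distinct.

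Let $\ell(\iota)$ be half the sum of the number of inversions and the number of $2$-cycles of $\iota$. For the reversal of $k$ consecutive letters it equals $[k^2/4]$.

\ass{Lemma}{We have $\tilde S=\sum_\iota(-1)^{[b^2/4]-\ell(\iota)}\tilde M(\iota)$.}

Proof. Suppose first $B\ge1$. All the segments of $S$ then have a point in common, so taking unions and intersections only permutes their ends. Thus $\tilde S=\sum c(\iota)\tilde M(\iota)$, and the reversal has coefficient $1$.

Let $B<y\le A$, and let $s$ be the transposition of $y-1$ and $y$. Put $\iota'=s\iota s$ if this differs from $\iota$, and $\iota'=\iota s$ otherwise. By Lemma 1.3, $J_y\tilde M(\iota)$ is a single standard character. The only other involution giving the same character is $\iota'$. Since $J_y\tilde S=0$, we get $c(\iota')=-c(\iota)$. Now $\ell(\iota')=\ell(\iota)\pm1$, and these moves connect every involution to the identity. This proves the formula for $B\ge1$.

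We now pass from $S^+=u(a+2,b)$ to $S$. In situation 1.1(a) we have $J_w\tilde S^+=\pm\tilde S$. The letters of $w$ lower the ends one at a time, from the smallest upward, so the ends remain distinct. By Lemma 1.3, each step sends a term to the term with one end lowered. It gives $0$ exactly when our convention does, namely when the segment concerned is empty or equal to $[0,0]$. Thus $J_w$ carries the asserted sum for $S^+$ to the asserted sum for $S$. The coefficient of the reversal shows that the sign is $+$. $\square$

\subsection{The value of $\Phi$ on a Speh representation}

\ass{Lemma}{We have $\Phi(\tilde S)=\kappa(a,b)\,\Phi(\tilde S^g)\prod_{y\in D(S)}(1-v_y)$.}

Proof. For $y\ge0$ with $y\ne z-1$, both $J_y$ and $J_{-y-1}$ kill $\tilde S$. For such $y$, the number $e_y(S)$ is $1$ if $y\in[z,A]$, and $0$ otherwise. By 3.1, the element $\Phi(\tilde S)$ involves only $\xi_{z-1},\dots,\xi_A$, and it changes sign under multiplication by $v_y$ for $y\in[z,A]$. Hence
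$$\Phi(\tilde S)=(\alpha\,\xi_z\cdots\xi_A+\beta\,\xi_{z-1}\cdots\xi_A)\prod_{y\in[z,A]}(1-v_y),$$
where $\alpha$ and $\beta$ are the coefficients in $\Phi(\tilde S)$ of the two monomials shown. If $B=-1/2$ these monomials coincide, and we keep only one term.

If $B\ge0$, the number of self-dual segments of $\m(\iota)$ has the parity of $b$, so $\alpha=0$. If $B\le-1$, the second monomial would require a support larger than that of $S$, so $\beta=0$. In every case the remaining monomial is $\Phi(\tilde S^g)$. Its segments exhaust the support, so it arises only from the multisegment of $S^g$. This multisegment is $\m(\iota)$ for the involution which reverses the first $\max(b-a,0)$ letters and fixes the others. By Lemma 3.2, its coefficient is $\kappa(a,b)$. $\square$

\subsection{The Aubert involution}

Put $\Aub=\sum_P(-1)^{j}\,\mathrm{Ind}_P\circ r_P$ on $\K$, where $P$ runs through the standard parabolic subgroups of type $(k_1,\dots,k_j,n_0,k_j,\dots,k_1)$ with $n_0\ge0$. This is the alternating trace of $\theta$ on Aubert's complex [Au], whose only cohomology, for $\pi$ irreducible, is the Zelevinsky dual $\pi^t$. Thus
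$$\Aub(\tilde\pi)=\pm\widetilde{\pi^t};\leqno(1)$$
see also [X], Appendix A. The map $\pi\mapsto\pi^t$ respects irreducible products, and $u(a,b)^t=u(b,a)$.

By 2.3(1), we have $\Phi\circ\Aub=(\wh^{-1}\otimes\Phi)\circ\mu^*$, where $\wh^{-1}$ is the inverse of $\wh$ for convolution on the Hopf algebra $\mathcal R$. This inverse is the ring homomorphism which is $-1$ on cuspidal representations and $0$ on longer segments. On a representation with support $(n_x)$, it is therefore the multiplicity of the non-decreasing word in the minimal Jacquet module, multiplied by $\prod_x(-1)^{n_x}/n_x!$. Indeed, this expression is multiplicative and has the same values on segments. We obtain
$$\Phi\circ\Aub=\Phi\circ\big(\cdots e^{-J_{x+1}}\,e^{-J_x}\,e^{-J_{x-1}}\cdots\big).\leqno(2)$$

Suppose that $\m$ is supported in $[-N,N]$ and that all the ends of $\m'$ are at least $N+2$. In (2), the $J_x$ with $x\le N$ then act only on $\m$, and the others act only on $\m'$. Lemma 1.3 gives
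$$\Phi\Aub\tilde M(\m+\m')=\Phi\Aub\tilde M(\m)\cdot\Phi\Aub\tilde M(\m').\leqno(3)$$

\section{Products of twisted representations}

\subsection{Intertwining operators}

In this section each representation has a single cuspidal support. Let
$$R(X_1(s),X_2):X_1(s)\times X_2\to X_2\times X_1(s)$$
be the standard intertwining operator, formed with Tits representatives, multiplied by Shahidi's local coefficient. By [Sh], this coefficient is $\gamma(s,X_1\times X_2^\vee,\psi)$ up to a constant, and it depends only on the supports.

The operator $R$ is meromorphic, functorial in $X_1$ and $X_2$, and multiplicative with respect to products. Its inverse is $R(X_2,X_1(s))$. It preserves Jacquet integrals when the $X_i$ are products of segments, and it is compatible with $\theta$. For cuspidal $\mu$ and $\mu'$, the function $\gamma(s,\mu\times\mu'^\vee,\psi)$ has at $s=0$ a simple zero if $\mu=\mu'$, a simple pole if $\mu=\mu'(1)$, and neither otherwise.

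We recall a standard fact, from the proof of [Wa2] Theorem IV.1.1.

(1) If no element of the support of $\tau$ is a right exponent of $X$, the standard operator $\tau(s)\times X\to X\times\tau(s)$ is holomorphic and non-zero at $s=0$.

\noindent Indeed, in the geometric lemma the piece $X\otimes\tau(s)$ is then separated from the others, near $s=0$, by the support of its second factor. With left exponents, the same statement holds for the operator in the opposite direction.

Call $(X_1,X_2)$ {\it regular} if $R(X_1(s),X_2)$ and its inverse are holomorphic at $s=0$. Regularity passes to products and to subquotients in each variable. From (1) we get:

(2) Let $\mu$ be cuspidal and neither a left nor a right exponent of $X$. If $\mu(-1)$, $\mu$ and $\mu(1)$ have the same multiplicity in the support of $X$, then $(\mu,X)$ is regular.

\subsection{The product $*$}

Let $\tilde X_1$ and $\tilde X_2$ be twisted representations. Define a $\theta$-semilinear operator
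$$\vartheta(s):X_1(s)\times X_2\longrightarrow X_2\times X_1(-s)\longrightarrow X_1(-s)\times X_2 .$$
The first arrow is given by $f\mapsto f\circ\theta$ and the $\theta_{X_i}$, and the second is $R$. We have $\vartheta(-s)\vartheta(s)=1$.

If the pair is regular, $\vartheta(0)$ makes $X_1\times X_2$ a twisted representation, denoted $\tilde X_1*\tilde X_2$. This construction is exact in each variable, so it is bilinear on characters. If each segment of $\m$ forms a regular pair with each segment of $\m'$, then
$$\tilde M(\m)*\tilde M(\m')=\tilde M(\m+\m').\leqno(1)$$
Indeed, the operators $R$ put the segments in standard order, and both they and $\vartheta(0)$ preserve Whittaker functionals.

Now form $\vartheta(s)$ for the pair $(\tau\rtimes\tilde X_1,\tilde X_2)$, and consider the map
$$f(s)=1\times1\times R\big((\theta\tau)(s),X_2\big)$$
from $(\tau\rtimes X_1)(s)\times X_2$ to $\tau(s)\times X_1(s)\times X_2\times(\theta\tau)(s)$. On the target, let $\vartheta'(s)$ be the operator induced from the one attached to $(\tilde X_1,\tilde X_2)$. Then
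$$\vartheta'(s)f(s)=f(-s)\vartheta(s).\leqno(2)$$
To see this, note that $\vartheta(s)$ applies $\theta$ and then moves $X_2$ from the left across the three factors $\tau$, $X_1$, $\theta\tau$. The map $f(-s)$ undoes the last move. On the other side, $\theta$ transforms $f(s)$ into the first move, and $\vartheta'(s)$ supplies the second.

If $\tau$, $X_1$ and $\theta\tau$ each form a regular pair with $X_2$, then (2) gives
$$(\tau\rtimes\tilde X_1)*\tilde X_2=\tau\rtimes(\tilde X_1*\tilde X_2).\leqno(3)$$

\subsection{Comparison of normalizations}

\ass{Proposition}{Let $\pi_1$ and $\pi_2$ be irreducible and self-dual, and suppose that $\pi=\pi_1\times\pi_2$ is irreducible. Then $(\pi_1,\pi_2)$ is regular and
$$\tilde\pi=(-1)^k\,\tilde\pi_1*\tilde\pi_2,$$
where $k=k(\pi_1,\pi_2)$ is the order of the pole of $L(s,\pi_1\times\pi_2)$ at $s=1$.}

Proof. Write $\pi_i=L(\m_i)$ and $M_i=M(\m_i)$. Order the segments of $\m_1+\m_2$ by decreasing centre, putting those of $\m_1$ first in case of a tie. Let $I(s)$ be their product, with those of $\m_1$ twisted by $s$. Thus $I(0)=M(\m_1+\m_2)$. Let $a(s):I(s)\to M_1(s)\times M_2$ be the product of the operators $R$ which reorder the segments. Let $p(s):I(s)\to\pi_1(s)\times\pi_2$ be its composite with the projection.

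Each factor of $a(s)$ exchanges some $\Delta_2\in\m_2$ with some $\Delta_1\in\m_1$ of smaller centre. The corresponding standard operator converges at $s=0$. The local coefficient has there the same order of pole as $L(1+s,\Delta_1\times\Delta_2^\vee)$. For the other pairs of segments, this $L$-factor is regular at $s=0$. So $s^kp(s)$ is holomorphic at $0$. Its value $p_0$ is a non-zero multiple of the product of the standard operators, followed by the projection.

We claim that $p_0\ne0$. After the standard operators just used, apply the Langlands operators of $M_1$ and $M_2$, whose product has image $\pi_1\times\pi_2$. Then apply the standard operators which finish sorting the segments by increasing centre. Every pair of segments with distinct centres has now been exchanged exactly once, in the direction of convergence. The total is therefore the Langlands operator of $I(0)$, which is non-zero. This proves the claim. So $p_0$ is surjective and $\pi=L(\m_1+\m_2)$.

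Transport the operator $\vartheta(s)$ of $(\tilde M_1,\tilde M_2)$ by $a$ to an operator $\vartheta_I(s):I(s)\to I(-s)$. It preserves the Jacquet integral, which is holomorphic and non-zero. If $\vartheta_I$ had a pole at $0$, its leading coefficient would be a non-zero semilinear endomorphism of $I(0)$ killed by the Whittaker functional. By 1.2 there is no such endomorphism. So $\vartheta_I$ is holomorphic, and $\vartheta_I(0)$ is the normalized involution.

For the operator $\vartheta(s)$ of $(\tilde\pi_1,\tilde\pi_2)$ we have $\vartheta(s)p(s)=p(-s)\vartheta_I(s)$. Multiply by $s^k$ and use the surjectivity of $p_0$. We find that $\vartheta$ is holomorphic at $0$, so that the pair is regular, and that $\vartheta(0)p_0=(-1)^kp_0\vartheta_I(0)$. $\square$

In particular $\tilde\pi_1*\tilde\pi_2=\tilde\pi_2*\tilde\pi_1$. The proposition applies whenever $\pi_1$ and $\pi_2$ are unitary, since unitary induction is irreducible for $GL_n$ (Bernstein; see [T1]).

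\subsection{Products and Jacquet modules}

Fix a line. Let $\tau$ be irreducible, with minimal Jacquet module a single word $w$. Let $\pi_1$, $\pi_1'$, $\pi_2$ be irreducible, unitary and self-dual. We make two assumptions:

- the part of the Jacquet module of $\pi_1$ with outer supports those of $\tau$ and $\theta\tau$ is $\tau\otimes\pi_1'\otimes\theta\tau$;

- no letter of $w$ is a left exponent of $\pi_2$.

\ass{Lemma}{Put $e=\sum_{x\in w}e_x(\pi_2)$. Then $J_w(\tilde\pi_1*\tilde\pi_2)=(-1)^e\,(J_w\tilde\pi_1)*\tilde\pi_2$.}

Proof. The character $J_w\tilde\pi_1$ is a twisted structure on $\pi_1'$. Frobenius reciprocity embeds $\tilde\pi_1$ in $\tau\rtimes J_w\tilde\pi_1$. Restrict the map $f(s)$ of 4.2 to $\pi_1(s)\times\pi_2$.

By self-duality, no element of the support of $\theta\tau$ is a right exponent of $\pi_2$. So 4.1(1) applies to the standard operator $K(s)$ of the pair $(\theta\tau,\pi_2)$. The local coefficient has order
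$$\sum_{x\in w}\big(n_{-x}(\pi_2)-n_{-x-1}(\pi_2)\big)=e .$$
Thus $f(s)=s^eg(s)$ with $g$ holomorphic at $0$.

Suppose $g(0)=0$. Then $\pi_1\times\pi_2\subset(\tau\times\pi_1')\times\ker K(0)$. Now [LM] Corollary 2.2 says the following: if $0\ne U\subset X_1\times X_2$ and $V\subset X_2\times X_3$ satisfy $U\times X_3\subset X_1\times V$, and if $X_2$ is irreducible, then $V=X_2\times X_3$. This would force $K(0)=0$, which is false. So $g(0)\ne0$.

By 4.2(2), $g(0)$ is a non-zero map of twisted representations
$$\tilde\pi_1*\tilde\pi_2\longrightarrow(-1)^e\,\tau\rtimes\big((J_w\tilde\pi_1)*\tilde\pi_2\big).$$
By the second assumption, the relevant part of the Jacquet module of $\pi_1\times\pi_2$ is $\tau\otimes(\pi_1'\times\pi_2)\otimes\theta\tau$, which is irreducible. Frobenius reciprocity now gives the result. $\square$

\section{The map $\Phi$ on unitary representations}

\subsection{Moving a Speh factor}

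Fix a line, and a product $\pi_0=S_1\times\dots\times S_l$ of self-dual Speh representations on it. Put $f_0=\Phi(\tilde\pi_0)$. For a sign $\eta$ and a Speh representation $S$ on the line, consider the property
$$\Phi(\tilde S*\tilde\pi_0)=\begin{cases}\eta\,\Phi(\tilde S)f_0&\text{if }D(S)\cap D(\pi_0)=\emptyset,\\0&\text{otherwise.}\end{cases}\leqno(H_\eta)$$
Define $S^+$ and $w$ by 1.1(a) if $B\ge0$, and by 1.1(b) if $B<0$. In both cases $D(S^+)=[z+1,A+1]$.

\ass{Lemma}{Suppose $z(S)\ge z(S_j)$ for all $j$. If $S^+$ satisfies $(H_\eta)$, then so does $S$.}

Proof. Put $z=z(S)$. The left exponents of $\pi_0$ lie in $[-z,z-1]$. By Lemma 3.1,
$$P_yf_0=e_y(\pi_0)f_0\qquad(y\ge z).\leqno(1)$$
For $y\ge z$, the number $e_y(\pi_0)$ counts the $j$ with $y\le A(S_j)$. So it is the multiplicity of $y$ in $D(\pi_0)$, and it is non-increasing in $y$.

The letters of $w$ are the $y$, for $y=z,\dots,A+1$, in situation (a). They are the $-y-1$, for $y=z,\dots,A$, in situation (b). None of them is a left exponent of $\pi_0$. Apply them in turn to $\tilde S^+*\tilde\pi_0$. At each stage the underlying class is that of $L\times\pi_0$, where $L$ is obtained by shortening segments of $S^+$. By 1.1, the left exponents of $L$ are $\ge0$ in situation (a) and $\le B$ in situation (b). So the other Jacquet functor appearing in Lemma 3.1 vanishes at each stage. The step with index $y$ therefore acts on $\Phi$ by
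$$\pm\big(e_y(L)+e_y(\pi_0)-P_y\big),\leqno(2)$$
with the sign $+$ in (a) and $-$ in (b). Let $\Lambda$ be the composite of these operators. Let $\Lambda_0$ be the composite obtained by omitting the terms $e_y(\pi_0)$. Write $J_w\tilde S^+=\eta_0\tilde S$, with $\eta_0=\pm1$. By Lemma 4.4,
$$\Phi(\tilde S)=\eta_0\Lambda_0\Phi(\tilde S^+),\qquad\Phi(\tilde S*\tilde\pi_0)=\eta_0(-1)^e\Lambda\Phi(\tilde S^+*\tilde\pi_0).\leqno(3)$$
Here $e\equiv\sum e_y(\pi_0)$ modulo $2$, the sum being over the indices $y$ above.

If $f_0=0$, the lemma follows from (3). Otherwise (1) shows that $e_y(\pi_0)\in\{0,1\}$ for $y\ge z$. There are four cases.

Suppose $z\notin D(\pi_0)$. Then $e_y(\pi_0)=0$ for all $y\ge z$, and $f_0$ involves none of these $\xi_y$. So $e$ is even, $\Lambda=\Lambda_0$, and $\Lambda$ commutes with multiplication by $f_0$. The assertion follows from (3).

In the remaining cases $z\in D(\pi_0)$, and $v_zf_0=-f_0$ by (1) and 3.1(2).

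Suppose $b=1$. Then $D(S)$ and $D(S^+)$ are empty. We have $\eta_0=1$, $e=1$ and $\Lambda=2-P_z$. Hence
$$\Phi(\tilde S*\tilde\pi_0)=-\eta\,\xi_zf_0=\eta\,\xi_{z-1}f_0=\eta\,\Phi(\tilde S)f_0 .$$

Suppose $b\ge2$. Then $z\in D(S)$, and we must show that $\Phi(\tilde S*\tilde\pi_0)=0$. If $z+1\in D(\pi_0)$, then already $\Phi(\tilde S^+*\tilde\pi_0)=0$, and we are done.

Finally suppose $b\ge2$ and $z+1\notin D(\pi_0)$. Put $f=\Phi(\tilde S^+)f_0$. We have $P_zf=f$, and also $P_{z+1}f=f$ by Lemma 3.3. In situation (b) the first operator (2) is $-(1-P_z)$, which kills $f$. In situation (a) the first is $2-P_z$, which fixes $f$, and the second is $1-P_{z+1}$, which kills it. $\square$

\subsection{A distant Speh factor}

\ass{Proposition}{Let $N\ge0$, and let $S=u(a,b)$ satisfy $|B|\ge N+2$. For every $X\in\K$ supported in $[-N,N]$, the product $X*\tilde S$ is defined, and
$$\Phi(X*\tilde S)=\Phi(X)\Phi(\tilde S).$$}

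Proof. By 4.1(2), every cuspidal representation in $[-N,N]$ forms a regular pair with $S$. So the product is defined. If $B>0$, the same holds for every segment occurring in Lemma 3.2. By bilinearity and 4.2(1),
$$\tilde M(\m)*\tilde S=\sum_\iota(-1)^{[b^2/4]-\ell(\iota)}\tilde M(\m+\m(\iota)),\leqno(1)$$
and the assertion follows.

Now suppose $B<0$. By 4.2(3) and 2.3(1), it suffices to treat $X=\tilde T$ with $T$ irreducible and tempered. By 4.3 and 3.4(1),
$$\tilde T*\tilde S=\pm\Aub\big(\widetilde{T^t}*\widetilde{S^t}\big).$$
Formula (1) applies to $S^t=u(b,a)$. Using 3.4(3) and 3.4(1), we obtain
$$\Phi(\tilde T*\tilde S)=\eta(T)\,\Phi(\tilde T)\Phi(\tilde S),\qquad\eta(T)=\pm1 .$$
The product on the right is non-zero by Lemma 3.3. We show that $\eta(T)=1$ by induction on the size of $T$.

If $T$ has a repeated factor, it can be removed by 4.2(3). So assume that the factors of $T$ are distinct.

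Suppose that one of them is $[-y,y]$ with $y>0$. Then $J_y\tilde T=\tilde T'$ with $T'$ tempered. Lemma 4.4 gives $J_y(\tilde T*\tilde S)=\tilde T'*\tilde S$, because $e_y(S)=0$. The functor $J_{-y-1}$ kills both $\tilde T$ and $\tilde T*\tilde S$. Moreover $\Phi(\tilde S)$ does not involve $\xi_y$. Lemma 3.1 then gives $\eta(T)=\eta(T')$.

There remain the representation of $G_0$, for which $\eta=1$, and, on the integral line, $T=\sigma$. Put $\eta=\eta(\sigma)$. Since $z(\sigma)=1$ and $D(\sigma)$ is empty, Lemma 5.1 propagates $(H_\eta)$, for $\pi_0=\sigma$, from $S$ down to $u(a,a+2)$.

We take one more step of type 1.1(b), from $u(a,a+2)$ to $u(a,a)$. Its indices are $y=0,\dots,a-1$. The functor $J_0$ kills $\tilde u(a,a+2)*\tilde\sigma$: the single factor $\sigma$ cannot supply both outer blocks, and $0$ is not an exponent of $u(a,a+2)$. The functors $J_y$ with $y\ge1$ vanish at the later stages as before. So 5.1(2) and 5.1(3) remain valid, with $e$ odd. The first factor of $\Lambda_0$ is $C_0$, and the first factor of $\Lambda$ is $C_0-1$. We have $(C_0-1)\xi_0=-\xi_0C_0$. The later factors of $\Lambda$ and $\Lambda_0$ agree, and they commute with multiplication by $\xi_0$. The two minus signs cancel, so $u(a,a)$ satisfies $(H_\eta)$.

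On the other hand, $u(a,a)$ satisfies $(H_1)$, by the case $B>0$ and Lemma 5.1. Since $\Phi(\tilde u(a,a))\ne0$, we conclude that $\eta=1$. $\square$

\subsection{The formula for $\Phi$}

Put $v_{\sigma,c}=\xi_{\sigma,c-1}\xi_{\sigma,c+1}$. On a line, this is the element $v_{c/2}$.

\ass{Proposition}{Let $\pi$ be irreducible, unitary and self-dual. If $\pi$ is not separated, then $\Phi(\tilde\pi)=0$. Otherwise
$$\Phi(\tilde\pi)=\kappa(\pi)\,\Phi(\tilde\pi^g)\prod_{(\sigma,c)\in D(\pi)}(1-v_{\sigma,c}).$$}

Proof. Write $\pi=\tau\times\pi_1\times\tau^\vee$ with $\pi_1=S_1\times\dots\times S_l$, as in the introduction. Then $\tilde\pi=\pm\tau\rtimes\tilde\pi_1$. If $\tau$ is not generic, 2.3(1) gives $\Phi(\tilde\pi)=0$. If $\tau$ is generic, it is a product of segments. The standard character of $\pi$ then has coefficient $1$ in $\tau\rtimes\tilde\pi_1$, by 1.2(1), so the sign is $+$. We may thus assume $\pi=\pi_1$.

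Representations on different lines form regular pairs, by 4.1(2), and $k$ vanishes for such pairs. By 4.3 and 4.2(1), both sides of the asserted formula are multiplicative over lines. So we may assume that there is a single line.

Order the factors so that $z(S_i)$ is non-decreasing. Put $S=S_l$ and $\pi_0=S_1\times\dots\times S_{l-1}$. After sufficiently many applications of $S\mapsto S^+$, Proposition 5.2 shows that $(H_1)$ holds. By Lemma 5.1, it holds for $S$ itself. By Proposition 4.3,
$$\tilde\pi=(-1)^{\sum_{i<l}k(S_i,S_l)}\,\tilde S*\tilde\pi_0 .$$
The result follows from Lemma 3.3, by induction on $l$. $\square$

\section{The value of the integral}

\subsection{Proof of Theorem 2}

If $\pi$ or $\rho$ is not separated, the integral vanishes by Propositions 2.3 and 5.3. Suppose that both are separated. The definition of the pairing gives
$$\langle v_{\sigma,c},\xi_{\sigma',a}\rangle=-1\iff(\sigma',a)=(\sigma,c),$$
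and hence
$$\langle v_{\sigma,c},v_{\sigma',c'}\rangle=-1\iff\sigma'=\sigma\text{ and }|c-c'|=1 .$$
Insert Proposition 5.3 in Proposition 2.3 and expand the products. The sign $\langle\Phi(\tilde\pi^g),\Phi(\tilde\rho^g)\rangle$ occurs twice and cancels. What remains is $\kappa(\pi)\kappa(\rho)\epsilon_\nu(\pi^g,\rho^g)$ times a sum over the sets of vertices of the graph. The term attached to a set is $-1$ raised to the sum of its labels plus its number of internal edges.

This sum is a product over the components. A path with labels $t_1,\dots,t_k$ contributes
$$\Gamma(t_1,\dots,t_k)=\sum_{x\in(\mathbb Z/2)^k}(-1)^{\sum t_ix_i+\sum x_ix_{i+1}} .$$
For $k=0$ this is $1$, and for $k=1$ it is $1+(-1)^{t_1}$. For $k\ge2$, summation over $x_1$ forces $x_2=t_1$, and gives
$$\Gamma(t_1,\dots,t_k)=2(-1)^{t_1t_2}\,\Gamma(t_1+t_3,t_4,\dots,t_k),$$
the last factor being $1$ when $k=2$. By induction, $\Gamma(t_1,\dots,t_k)=g(C)$. $\square$

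\subsection{Non-unitary representations}

For an arbitrary irreducible pair, Proposition 2.3 expresses the integral as a finite sum involving the coefficients of $\tilde\pi$ and $\tilde\rho$ in the standard basis. These coefficients cannot be avoided.

Take $B\ge1$ and any involution $\iota$ of $[B,A]$. Write $\tilde L(\m(\iota))=\sum c(\iota')\tilde M(\iota')$, and let $\pi=L(\m(\iota))^t$. Apply 3.4(2) to $\tilde M(\iota')$. Each end is either kept, or lowered once with a change of sign. A $2$-cycle of $\iota'$ therefore contributes the factor $0$, and a fixed point $y$ contributes $\xi_y-\xi_{y-1}$. Hence
$$\Phi(\tilde\pi)=\pm c(1)\prod_{y\in[B,A]}(\xi_y-\xi_{y-1}).$$
Let $\rho$ be the product of the $\delta(\sigma,2y)$ for $y\in[B,A]$, with an additional trivial character if parity requires it. Then
$$|\eg(\tilde\pi,\tilde\rho)|=2^{A-B+1}\,|c(1)| .$$
The integer $c(1)$ is the twisted counterpart of the value at $1$ of a Kazhdan--Lusztig polynomial of the symmetric group. A closed formula for all irreducible representations would determine all these integers. We do not have one.

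\section*{Bibliography}
\begin{flushleft}

[AGIKMS] H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez, S. W. Shin: {\it Local intertwining relations and co-tempered $A$-packets of classical groups}, arXiv:2410.13504

[AMR] N. Arancibia, C. M{\oe}glin, D. Renard: {\it Paquets d'Arthur des groupes classiques et unitaires}, Ann. Fac. Sci. Toulouse 27 (2018)

[Au] A.-M. Aubert: {\it Dualit\'e dans le groupe de Grothendieck de la cat\'egorie des repr\'esentations lisses de longueur finie d'un groupe r\'eductif $p$-adique}, Trans. AMS 347 (1995); erratum, 348 (1996)

[BP] R. Beuzart-Plessis: {\it Expression d'un facteur epsilon de paire par une formule int\'egrale}, Canad. J. Math. 66 (2014)

[C] R. Chen: {\it Ext-analogues of Gan--Gross--Prasad models vanish for tempered representations}, arXiv:2303.12619

[CCW] R. Chen, J. Q. Chong, C. Wang: {\it Non-tempered Gan--Gross--Prasad conjecture for classical groups: the Bessel case}, arXiv:2611.20494

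[Ch] K. Y. Chan: {\it Ext-multiplicity theorem for standard representations of $(GL_{n+1},GL_n)$}, Math. Z. 303 (2023)

[CQ] K. Y. Chan, M. S. Qadri: {\it An inductive Ext non-vanishing theorem for the $p$-adic general linear group}, arXiv:2601.20635

[GGP] W. T. Gan, B. Gross, D. Prasad: {\it Branching laws for classical groups: the non-tempered case}, Compositio Math. 156 (2020)

[JPSS] H. Jacquet, I. Piatetskii-Shapiro, J. Shalika: {\it Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983)

[KL] A. Kret, E. Lapid: {\it Jacquet modules of ladder representations}, C. R. Math. 350 (2012)

[LM] E. Lapid, A. M\'inguez: {\it Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}, Adv. Math. 339 (2018)

[MW] C. M{\oe}glin, J.-L. Waldspurger: {\it Sur le transfert des traces d'un groupe classique $p$-adique \`a un groupe lin\'eaire tordu}, Selecta Math. 12 (2006)

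[P1] D. Prasad: {\it Ext-analogues of branching laws}, Proc. ICM 2018

[P2] D. Prasad: {\it Homological aspects of branching laws}, arXiv:2302.03492

[Q] M. S. Qadri: {\it Non-tempered Ext branching laws for the $p$-adic general linear group}, IMRN (2025)

[R] F. Rodier: {\it Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, Springer LN 466

[Sh] F. Shahidi: {\it Fourier transforms of intertwining operators and Plancherel measures for $GL(n)$}, Amer. J. Math. 106 (1984)

[T1] M. Tadi\'c: {\it Classification of unitary representations in irreducible representations of general linear group (non-archimedean case)}, Ann. Sci. ENS 19 (1986)

[T2] M. Tadi\'c: {\it On characters of irreducible unitary representations of general linear groups}, Abh. Math. Sem. Hamburg 65 (1995)

[Wa1] J.-L. Waldspurger: {\it Calcul d'une valeur d'un facteur $\epsilon$ par une formule int\'egrale}, Ast\'erisque 347 (2012); arXiv:0910.2294, version of April 2012

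[Wa2] J.-L. Waldspurger: {\it La formule de Plancherel pour les groupes $p$-adiques d'apr\`es Harish-Chandra}, J. Inst. Math. Jussieu 2 (2003)

[X] B. Xu: {\it On M{\oe}glin's parametrization of Arthur packets for $p$-adic quasisplit $Sp(N)$ and $SO(N)$}, Canad. J. Math. 69 (2017)

[Z] A. Zelevinsky: {\it Induced representations of reductive $p$-adic groups II}, Ann. Sci. ENS 13 (1980)

\end{flushleft}
\end{document}
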